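\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{result}{Result}[section]

\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dM}{d_{M_1'}}

\title{A short proof of sample-path large deviations for unbounded additive functionals of the reflected random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the sample-path large deviation principle (LDP) of Bazhba, Blanchet, Rhee and Zwart for sums of $p$-th powers of a reflected random walk, in the $M_1'$ topology. The area of a busy period is controlled by one exponential martingale, whose parameter is a function of the area collected so far. The LDP follows by replacing each large busy period with a jump. The argument needs fewer assumptions than the original one, and it gives the constant in the rate function in closed form for every $p>0$.
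\end{abstract}

\section{Introduction}

This paper concerns the large deviations of additive functionals of Lindley's recursion $X_{k+1}=[X_k+U_{k+1}]^+$, the waiting-time chain of a single-server queue. The increments have negative mean and a light right tail, and the process of interest is $\bar Y_n(t)=n^{-1}\sum_{i\le nt}X_i^p$ with $p>0$.

Since $x^p$ is unbounded, this process falls outside the classical Donsker--Varadhan theory. Bazhba, Blanchet, Rhee and Zwart \cite{BBRZ} showed that it satisfies an LDP in the $M_1'$ topology with the sublinear speed $n^{1/(1+p)}$. Their proof, the only one known to us, has three parts. The tail of the area of a busy period is derived from sample-path large deviations for random walks on paths of bounded variation, which calls for a continuity analysis of the area functional and a comparison of several variational problems. The unfinished last busy period is treated by time reversal of the stationary chain. The busy periods are then assembled using an LDP for Weibullian random walks \cite{Weibull}, a projective limit and a change of topology.

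We keep their decomposition into busy periods and replace all three parts by the following two arguments.

\medskip
A) We tilt each increment by an amount that depends on the area already collected. A summation by parts and one scalar inequality, \eqref{key}, show that the resulting martingale is large on \emph{every} busy period of large area. This gives a non-asymptotic tail bound with the sharp exponent. The same computation in continuous time bounds the variational problem of \cite{BBRZ} from below, jumps included. An explicit path gives the reverse inequality in both cases.

\medskip
B) We call a busy period large if its area exceeds $n^\gamma$, for a small $\gamma>0$. By Hoeffding's inequality the other busy periods add up to a straight line. Replacing each large one by a jump gives a path close to $\bar Y_n$, and Markov's inequality bounds the \emph{rate function evaluated at this random path}. The last busy period needs no separate treatment, because cutting it short only lowers the rate.

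\medskip
No large deviation theorem is invoked. The only results quoted are the three classical inequalities in Appendix~\ref{app}.

Several ideas come from earlier work. For $p=1$, and under stronger assumptions, Duffy and Meyn \cite{DM} found the decay constant of the area and the most likely path; our formulas extend theirs. Closest to A) is the work of Perfilev and Wachtel \cite{PW}, also for $p=1$. They use a deterministic tilt that decreases linearly in time to obtain exact asymptotics in the lattice case, as well as a Chebyshev bound with the right exponent. That bound relies on the area being linear in the increments, and the area-dependent tilt is what removes this restriction. Inequality \eqref{key} exhibits a subsolution of a Hamilton--Jacobi equation, a familiar device in rare-event analysis \cite{DW}. Our explicit path is a zero-energy orbit, as in \cite{NT}. In B), separating small and large summands is standard for Weibullian tails \cite{Gantert,Weibull}, a low cutoff followed by a concentration inequality is used for random matrices in \cite{BC}, and the level-set form of the upper bound is that of \cite{FW}. For diffusions, the time average at a single time is studied in \cite{BBLZ}, and a shorter argument for the Ornstein--Uhlenbeck process is given in \cite{Ferre}. Neither is a sample-path result.

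Section~\ref{sec:model} states the results. Section~\ref{sec:ldp} carries out B) and Section~\ref{sec:tail} carries out A). Two calculus lemmas are proved in Section~\ref{sec:tech}.

\section{Model description and main results}\label{sec:model}

\subsection{Preliminaries}

Let $U,U_1,U_2,\dots$ be i.i.d.\ with finite mean $\mu<0$. Put $K_k\triangleq U_1+\dots+U_k$, $X_0\triangleq0$ and $X_{k+1}\triangleq[X_k+U_{k+1}]^+$. Let $\Lambda(\theta)\triangleq\log\E e^{\theta U}$, and write $\theta_-\le0\le\theta_+$ for the endpoints of the interval $\{\Lambda<\infty\}$.

\begin{assumption}\label{ass}
$\theta_+>0$ and $\P(U>0)>0$.
\end{assumption}

In \cite{BBRZ} it is further assumed that $\theta_-<0$ and that both tails of $U$ have exact exponential rates. We do not need these conditions.

By Assumption~\ref{ass}, $\beta\triangleq\sup\{\theta\ge0:\Lambda(\theta)\le0\}$ lies in $(0,\infty)$, and $\Lambda(\beta)\le0$ by Fatou's lemma. Thus $h\triangleq-\Lambda$ is continuous and strictly concave on $[0,\beta]$, and positive on $(0,\beta)$. Let $h^*\triangleq\max_{[0,\beta]}h$. Outside $[0,\beta]$ we have $\Lambda>0$; for $\theta<0$ this is Jensen's inequality.

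Fix $p,T>0$, and set $\alpha\triangleq1/(1+p)$ and
\[
\bar Y_n(t)\triangleq\frac1n\sum_{i=1}^{\lfloor nt\rfloor}X_i^p,\qquad t\in[0,T].
\]
Let $\D[0,T]$ be the space of c\`adl\`ag paths, with the convention $\xi(0-)\triangleq0$. The extended completed graph of $\xi$ consists of the points $(u,t)$ with $t\in[0,T]$ and $u$ between $\xi(t-)$ and $\xi(t)$. A parametrization of $\xi$ is a continuous map $(u,t)$ on $[0,1]$ that runs through this graph from $(0,0)$ to $(\xi(T),T)$ without turning back. The $M_1'$ topology is induced by the metric
\[
\dM(\xi,\zeta)\triangleq\inf\{\|u-v\|_\infty+\|t-r\|_\infty\},
\]
where $(u,t)$ and $(v,r)$ range over the parametrizations of $\xi$ and $\zeta$.

\subsection{Sample-path large deviations}

Let $T_0\triangleq0$, and for $j\ge1$ let
\[
T_j\triangleq\inf\{k>T_{j-1}:X_k=0\},\qquad \tau_j\triangleq T_j-T_{j-1},\qquad W_j\triangleq\sum_{T_{j-1}<i\le T_j}X_i^p .
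\]
We call $W_j$ the area of the $j$-th busy period, or cycle. The pairs $(\tau_j,W_j)$ are i.i.d., and Chernoff's bound gives
\begin{equation}\label{tau}
\P(\tau_1>k)\le\P(K_k\ge0)\le e^{-h^*k}.
\end{equation}
Put $\lambda\triangleq\E W_1/\E\tau_1$, which is finite by \eqref{upper} below. Let $\D^{(\lambda)}[0,T]$ be the set of paths
\[
\phi(\mathbf x,\mathbf u)(t)\triangleq\lambda t+\sum_{i\ge1}x_i\one\{u_i\le t\},\qquad x_i\ge0,\quad\sum_i x_i<\infty,\quad u_i\in[0,T].
\]

The constant in the rate function is defined in \cite{BBRZ} as follows. A c\`adl\`ag path $\xi$ on $[0,\infty)$ of locally bounded variation with $\xi(0)=0$ splits as $\xi^{(a)}+\xi^{(u)}+\xi^{(d)}$. The three parts vanish at $0$ and are, respectively, absolutely continuous, singular nondecreasing and singular nonincreasing. Let $\Psi(\xi)(t)\triangleq\xi(t)-\inf_{s\le t}(\xi(s)\wedge0)$ and $\T(\xi)\triangleq\inf\{t>0:\Psi(\xi)(t)=0\}$. Let $B_0$ be the set of such paths with $\int_0^{\T(\xi)}\Psi(\xi)(s)^p\,ds\ge1$. With $\Lambda^*(v)\triangleq\sup_\theta\{\theta v-\Lambda(\theta)\}$ and $0\cdot\infty=0$, put
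\[
I_0(\xi)\triangleq\int_0^{\T(\xi)}\Lambda^*(\dot\xi^{(a)}(s))\,ds+\theta_+\xi^{(u)}(\T(\xi))+\theta_-\xi^{(d)}(\T(\xi)),
\qquad \B_0^*\triangleq\inf_{\xi\in B_0}I_0(\xi).
\]
The following is Theorem~2.1 of \cite{BBRZ}, under Assumption~\ref{ass} alone.

\begin{theorem}\label{main}
Define
\[
I_Y(\zeta)\triangleq
\begin{cases}
\B_0^*\sum_{t\in[0,T]}(\zeta(t)-\zeta(t-))^\alpha&\text{if }\zeta\in\D^{(\lambda)}[0,T],\\
\infty&\text{otherwise.}
\end{cases}
\]
In the $M_1'$ topology, $I_Y$ has compact level sets, and every measurable $A\subseteq\D[0,T]$ satisfies
\[
-\inf_{A^\circ}I_Y\le\liminf_{n\to\infty}\frac{\log\P(\bar Y_n\in A)}{n^\alpha}\le\limsup_{n\to\infty}\frac{\log\P(\bar Y_n\in A)}{n^\alpha}\le-\inf_{\bar A}I_Y .
\]
\end{theorem}

\subsection{Busy period asymptotics}

Theorem~\ref{main} rests on the tail of $W_1$, which is governed by
\begin{equation}\label{kappa}
J\triangleq\int_0^\beta h(\theta)^{1/p}\,d\theta,\qquad
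\kappa\triangleq\min_{z>0}\{Jz+z^{-p}\}=(1+p)(J/p)^{1-\alpha}\in(0,\infty).
\end{equation}

\begin{theorem}\label{area}
We have $\B_0^*=\kappa$. Moreover,
\begin{gather}
\P(W_1\ge t)\le\exp(h^*-\kappa t^\alpha)\quad\text{for all }t>0,\label{upper}\\
\lim_{t\to\infty}t^{-\alpha}\log\P(W_1\ge t)=-\kappa.\label{limit}
\end{gather}
\end{theorem}

The limit, with $\B_0^*$ in place of $\kappa$, is Theorem~2.2 of \cite{BBRZ}. For $p=1$ we get $\kappa=2\sqrt J$, the constant of \cite{DM}.

We also recover Theorem~2.3 of \cite{BBRZ}, although our proof of Theorem~\ref{main} does not use it. Let $V_n$ be the sum of $X_i^p$ over the times $i\le n$ that follow the last zero of $X_0,\dots,X_n$.

\begin{theorem}\label{last}
For every $b\ge0$, $\lim_{n\to\infty}n^{-\alpha}\log\P(V_n\ge nb)=-\kappa b^\alpha$.
\end{theorem}

\section{Proof of the sample-path LDP}\label{sec:ldp}

In this section we deduce Theorem~\ref{main} from Theorem~\ref{area}. All we need to know about the topology is the next lemma, a form of the familiar link between $M_1$ convergence and weak convergence of monotone functions \cite{Whitt}. Paths are extended to $t>T$ by their value at $T$.

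\begin{lemma}\label{levy}
Let $\xi,\zeta\in\D[0,T]$ be nonnegative and nondecreasing. If $\xi(t)\le\zeta(t+\delta)+\delta$ and $\zeta(t)\le\xi(t+\delta)+\delta$ for all $t\in[0,T]$, then $\dM(\xi,\zeta)\le2\delta$.
\end{lemma}

\begin{proof}
The hypothesis extends to all $t\ge0$. For each $s\ge0$ there is a unique point $(u(s),t(s))$ with $t(s)\ge0$, $u(s)+t(s)=s$ and $\xi(t(s)-)\le u(s)\le\xi(t(s))$. Both coordinates are nondecreasing in $s$, and since they sum to $s$ they are continuous. Define $(v,r)$ from $\zeta$ in the same way.

If $r(s)>t(s)+\delta$, then $v(s)\ge\zeta(t(s)+\delta)\ge u(s)-\delta$, and so $v(s)+r(s)>s$, which is false. By symmetry, $|u-v|=|t-r|\le\delta$. On the interval $[0,\,T+\max\{\xi(T),\zeta(T)\}]$, rescaled to $[0,1]$, the maps $(u,t\wedge T)$ and $(v,r\wedge T)$ are parametrizations of $\xi$ and $\zeta$.
\end{proof}

In particular, for every $m$,
\begin{equation}\label{cont}
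\tfrac12\dM\big(\phi(\mathbf x,\mathbf u),\phi(\mathbf x',\mathbf u')\big)\le\max_{i\le m}|u_i-u_i'|+\sum_{i\le m}|x_i-x_i'|+\sum_{i>m}(x_i+x_i').
\end{equation}
Since $x\mapsto x^\alpha$ is subadditive, we also have, even when some of the $u_i$ coincide,
\begin{equation}\label{subadd}
I_Y(\phi(\mathbf x,\mathbf u))\le\kappa\sum_i x_i^\alpha .
\end{equation}

\begin{lemma}\label{compact}
For each $r\ge0$, the set $\{I_Y\le r\}$ is compact.
\end{lemma}

\begin{proof}
The pairs $(\mathbf x,\mathbf u)$ with $x_1\ge x_2\ge\cdots\ge0$ and $\kappa\sum_i x_i^\alpha\le r$ form a compact set in the product topology. On this set $x_i\le(r/(\kappa i))^{1/\alpha}$, which is summable, so $\phi$ is continuous there by \eqref{cont}. The image lies in $\{I_Y\le r\}$ by \eqref{subadd}. Listing the jumps of a path by size shows that it is all of $\{I_Y\le r\}$.
\end{proof}

We now construct the approximating path. Let $N\triangleq\lfloor nT\rfloor$ and $\gamma\triangleq(1-\alpha)/3$. As $T_N\ge N$, only the first $N$ cycles can contribute to $\bar Y_n$. Let $\mathcal L_n\triangleq\{j\le N:W_j>n^\gamma\}$ index the large ones, and put
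\[
\hat Y_n(t)\triangleq\lambda t+\frac1n\sum_{j\in\mathcal L_n}W_{j,n}\one\{T_{j-1}\le nt\},
\qquad W_{j,n}\triangleq\sum_{T_{j-1}<i\le T_j\wedge N}X_i^p .
\]
Since $W_{j,n}\le W_j$, \eqref{subadd} gives
\begin{equation}\label{rate}
n^\alpha I_Y(\hat Y_n)\le\kappa\sum_{j\in\mathcal L_n}W_j^\alpha .
\end{equation}
For $\epsilon>0$, let $E_n(\epsilon)$ be the event that, for all $k\le N$,
\begin{equation}\label{good}
|T_k-k\E\tau_1|\le\epsilon n\qquad\text{and}\qquad\Big|\sum_{j\le k}W_j\one\{W_j\le n^\gamma\}-k\E W_1\Big|\le\epsilon n .
\end{equation}

\begin{lemma}\label{approx}
Fix $\epsilon>0$.
\begin{itemize}
\item[(i)] $n^{-\alpha}\log\P(E_n(\epsilon)^c)\to-\infty$.
\item[(ii)] For all large $n$, $\dM(\bar Y_n,\hat Y_n)\le(6+2\lambda)\epsilon$ on $E_n(\epsilon)$.
\end{itemize}
\end{lemma}

\begin{proof}
For part (i), fix $k\le N$. By \eqref{tau}, there is a $C$ with $\E e^{\pm s(\tau_1-\E\tau_1)}\le e^{Cs^2}$ for all small $s>0$. So the first condition in \eqref{good} fails with probability at most $2e^{-(s\epsilon-CTs^2)n}$, which decays exponentially if $s$ is small. For large $n$ we have $N\E[W_1;W_1>n^\gamma]\le\epsilon n/2$. By Hoeffding's inequality the second condition then fails with probability at most $2\exp(-\epsilon^2n^{1-2\gamma}/(2T))$. Sum over $k$ and note that $1-2\gamma>\alpha$.

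For part (ii), let $\delta\triangleq(3+\lambda)\epsilon$. Write $\bar Y_n=Y^{s}+Y^{l}$, where $Y^{l}$ collects the terms $X_i^p/n$ that belong to large cycles. Given $t\in[0,T]$, choose $1\le k\le N$ with $T_{k-1}\le\lfloor nt\rfloor\le T_k$. Applying \eqref{good} at $k-1$ and at $k$ gives
\[
|nt-k\E\tau_1|\le\epsilon n+\E\tau_1+1,\qquad|nY^{s}(t)-k\E W_1|\le\epsilon n+\E W_1 .
\]
As $\E W_1=\lambda\E\tau_1$, we get $\sup_{t\le T}|Y^{s}(t)-\lambda t|\le\delta$ for large $n$. By \eqref{good} we also have $\tau_j\le2\epsilon n+\E\tau_1\le\delta n$ for all $j\le N$, and hence
\[
Y^{l}(t)\le\hat Y_n(t)-\lambda t\le Y^{l}(t+\delta).
\]
Therefore $\bar Y_n(t)\le\hat Y_n(t)+\delta$ and $\hat Y_n(t)\le\bar Y_n(t+\delta)+\delta$, and Lemma~\ref{levy} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $0\le\rho<\rho'<1$, \eqref{upper} shows that $\E e^{\rho'\kappa W_1^\alpha}<\infty$. Hence
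\begin{equation}\label{moment}
\E\big[e^{\rho\kappa W_1^\alpha};W_1>n^\gamma\big]\le e^{-(\rho'-\rho)\kappa n^{\alpha\gamma}}\,\E e^{\rho'\kappa W_1^\alpha}=o(1/n).
\end{equation}

\emph{Upper bound.} Let $F$ be closed. We may assume that $\inf_FI_Y>0$; fix $0<r<\inf_FI_Y$. By Lemma~\ref{compact}, the distance from $F$ to $\{I_Y\le r\}$ exceeds $(6+2\lambda)\epsilon$ for some $\epsilon>0$. By Lemma~\ref{approx}(ii), for large $n$,
\[
\P(\bar Y_n\in F)\le\P(E_n(\epsilon)^c)+\P(I_Y(\hat Y_n)>r).
\]
By \eqref{rate}, Markov's inequality and \eqref{moment},
\[
\P(I_Y(\hat Y_n)>r)\le e^{-\rho rn^\alpha}\Big(1+\E\big[e^{\rho\kappa W_1^\alpha};W_1>n^\gamma\big]\Big)^{N}=(1+o(1))\,e^{-\rho rn^\alpha}.
\]
Apply Lemma~\ref{approx}(i), and let $\rho\uparrow1$ and $r\uparrow\inf_FI_Y$.

\emph{Lower bound.} Let $G$ be open, and let $\zeta\in G$ have finite rate. By \eqref{cont}, we can drop all but finitely many jumps of $\zeta$ and move the others slightly, without leaving $G$ or raising the rate. So assume that $\zeta$ has $m\ge0$ jumps, of sizes $x_i>0$, at distinct times $u_i\in(0,T)$. Take $\epsilon>0$ so small that $u_i+2\epsilon<T$ for all $i$, and that $G$ contains the closed ball of radius $(10+2\lambda+2m)\epsilon$ about $\zeta$.

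For large $n$ the indices $j_i\triangleq\lceil nu_i/\E\tau_1\rceil$ are distinct and at most $N$. Let $H_n$ be the event that $\mathcal L_n=\{j_1,\dots,j_m\}$ and $x_i\le W_{j_i}/n<x_i+\epsilon$ for all $i$. By independence, \eqref{limit}, and \eqref{moment} with $\rho=0$,
\[
\P(H_n)=\P(W_1\le n^\gamma)^{N-m}\prod_{i=1}^m\P\big(nx_i\le W_1<n(x_i+\epsilon)\big)=e^{-(I_Y(\zeta)+o(1))n^\alpha}.
\]
On $H_n\cap E_n(\epsilon)$, both $T_{j_i-1}/n$ and $T_{j_i}/n$ are within $2\epsilon$ of $u_i$ once $n$ is large. Then $W_{j_i,n}=W_{j_i}$, and \eqref{cont} gives $\dM(\hat Y_n,\zeta)\le(4+2m)\epsilon$. By Lemma~\ref{approx}(ii), $\bar Y_n\in G$. Hence
\[
\P(\bar Y_n\in G)\ge\P(H_n)-\P(E_n(\epsilon)^c)=e^{-(I_Y(\zeta)+o(1))n^\alpha}.\qedhere
\]
\end{proof}

\section{Tail asymptotics for the busy period area}\label{sec:tail}

This section proves Theorems~\ref{area} and \ref{last}. It uses nothing from Section~\ref{sec:ldp}.

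\subsection{The tilt and the variational problem}

Define $\vartheta:[0,1]\to[0,\beta]$ by
\[
\int_{\vartheta(a)}^\beta h(\theta)^{1/p}\,d\theta=Ja .
\]
We will use the tilt $\vartheta(a)$ once a fraction $a$ of the target area has been collected. The function $\vartheta$ decreases continuously from $\beta$ to $0$, and $\vartheta'=-Jh(\vartheta)^{-1/p}$ on $(0,1)$. Taking $z=y\,h(\vartheta(a))^{-1/p}$ in \eqref{kappa} gives the key inequality
\begin{equation}\label{key}
\kappa\le-\vartheta'(a)\,y+h(\vartheta(a))\,y^{-p},\qquad0<a<1,\quad y>0 .
\end{equation}

The next two lemmas are proved in Section~\ref{sec:tech}. The first comes from integrating \eqref{key} along a path.

\begin{lemma}\label{calib}
Every $\xi\in B_0$ satisfies $I_0(\xi)\ge\kappa$.
\end{lemma}

The second provides nearly optimal paths. To avoid any case distinction about the behavior of $\Lambda$ at $\beta$, we truncate as in the usual proof of Cram\'er's theorem \cite{DZ}. Let $\Lambda_L(\theta)\triangleq\log\E[e^{\theta U};|U|\le L]$.

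\begin{lemma}\label{path}
Let $\kappa'>\kappa$. There are $L,\sigma\in(0,\infty)$ and a continuous function $\eta$ on $[0,\sigma]$ such that the path $\xi(s)\triangleq\int_0^s\Lambda_L'(\eta(r))\,dr$ is positive on $(0,\sigma)$, vanishes at $\sigma$, and satisfies
\[
\int_0^\sigma\xi^p\,ds=1,\qquad\kappa_L\triangleq\int_0^\sigma\big(\eta\dot\xi-\Lambda_L(\eta)\big)\,ds<\kappa'.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{area} and Theorem~\ref{last}}

Each lemma has a probabilistic counterpart.

\begin{proposition}\label{propupper}
For every $t>0$, $\P(W_1\ge t)\le\exp(h^*-\kappa t^\alpha)$.
\end{proposition}

\begin{proposition}\label{proplower}
Let $\kappa'>\kappa$. There are integers $\ell(t)=O(t^\alpha)$ such that, for all large $t$,
\[
\P\Big(T_1>\ell(t),\ \sum_{k\le\ell(t)}X_k^p\ge t\Big)\ge e^{-\kappa't^\alpha}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{area}]
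The two propositions give \eqref{upper} and \eqref{limit}, and Lemma~\ref{calib} gives $\B_0^*\ge\kappa$. The path of Lemma~\ref{path}, extended by zero, lies in $B_0$ and has $\T(\xi)=\sigma$. Since $\Lambda\ge\Lambda_L$, $\Lambda_L$ is convex and $\dot\xi=\Lambda_L'(\eta)$,
\[
\Lambda^*(\dot\xi)\le\sup_\theta\{\theta\dot\xi-\Lambda_L(\theta)\}=\eta\dot\xi-\Lambda_L(\eta).
\]
Thus $\B_0^*\le I_0(\xi)<\kappa'$ for every $\kappa'>\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{last}]
The case $b=0$ is trivial. Splitting according to the last zero gives
\[
\P(V_n\ge nb)=\sum_{\ell=0}^n\P(X_{n-\ell}=0)\,\P\Big(T_1>\ell,\ \sum_{k\le\ell}X_k^p\ge nb\Big).
\]
This is at most $(n+1)\P(W_1\ge nb)$, which yields the upper bound. Since $X_k$ has the law of $\max_{0\le j\le k}K_j$, the probability $\P(X_k=0)$ is nonincreasing in $k$. Its limit is $1/\E\tau_1>0$, by the display with $b=0$ and dominated convergence. For the lower bound, keep only the term $\ell=\ell(nb)$ of Proposition~\ref{proplower} and let $\kappa'\downarrow\kappa$.
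\end{proof}

\subsection{Proof of Proposition~\ref{propupper}}

Put $x\triangleq t^\alpha$ and
\[
a_k\triangleq1\wedge\frac1t\sum_{i\le k}X_i^p,\qquad\eta_k\triangleq\vartheta(a_k),\qquad
M_m\triangleq\exp\sum_{k=1}^m\big(\eta_{k-1}U_k+h(\eta_{k-1})\big).
\]
As $\eta_{k-1}\in[0,\beta]$ is determined by $U_1,\dots,U_{k-1}$, the process $M$ is a nonnegative martingale with $M_0=1$.

Suppose that $W_1\ge t$, and let $m$ be the first index with $a_m=1$. Then $m<T_1$, because $X_{T_1}=0$. So $X_k>0$ and $U_k=X_k-X_{k-1}$ for $1\le k\le m$. Since $X_0=0$ and $\eta_m=0$, summation by parts gives
\[
\log M_m=\sum_{k=1}^m\big((\eta_{k-1}-\eta_k)X_k+h(\eta_{k-1})\big).
\]
Take $y=X_k/x$ in \eqref{key} and integrate over $a\in(a_{k-1},a_k)$, an interval of length at most $X_k^p/t=y^p/x$. After multiplying by $x$ we obtain
\[
\kappa x\,(a_k-a_{k-1})\le(\eta_{k-1}-\eta_k)X_k+\max_{[\eta_k,\eta_{k-1}]}h .
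\]
Summing over $k\le m$,
\[
\kappa x\le\log M_m+\sum_{k=1}^m\Big(\max_{[\eta_k,\eta_{k-1}]}h-h(\eta_{k-1})\Big).
\]
The last sum is at most the total increase of $h(\theta)$ as $\theta$ runs from $\beta$ down to $0$. By concavity this equals $h^*-h(\beta)\le h^*$. Hence $W_1\ge t$ implies $\sup_mM_m\ge e^{\kappa x-h^*}$, and Ville's inequality completes the proof.\qed

\subsection{Proof of Proposition~\ref{proplower}}

Take $L,\sigma,\eta,\xi$ from Lemma~\ref{path} and fix $\epsilon>0$. Put $x\triangleq(1+\epsilon)t^\alpha$, $m\triangleq\lfloor\sigma x\rfloor$ and
\[
R\triangleq\sum_{k=1}^m\big(\eta(k/x)U_k-\Lambda_L(\eta(k/x))\big),\qquad
d\Q\triangleq e^R\,\one\Big\{\max_{k\le m}|U_k|\le L\Big\}\,d\P .
\]
Under the probability measure $\Q$, the variables $U_1,\dots,U_m$ are independent and bounded by $L$, and $U_k$ has mean $\dot\xi(k/x)$. As $\eta$ and $\dot\xi$ are continuous on $[0,\sigma]$, Riemann sums give $\E_\Q R=\kappa_Lx+o(x)$ and $\E_\Q K_k=x\xi(k/x)+o(x)$, uniformly in $k\le m$. The variances of $R$ and $K_m$ are $O(x)$. By Kolmogorov's inequality, the event
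\[
D\triangleq\{R\le(\kappa_L+\epsilon)x\}\cap\{K_k>x\xi(k/x)-\epsilon x\text{ for all }k\le m\}
\]
has $\Q(D)\to1$. Hence $\P(D)\ge\frac12e^{-(\kappa_L+\epsilon)x}$ for large $t$.

As in \cite{BBRZ}, we first lift the walk off zero. Choose $c>0$ with $q\triangleq\P(U\ge c)>0$, and let $m_0\triangleq\lceil\epsilon x/c\rceil$ and $\ell(t)\triangleq m_0+m$. With probability $q^{m_0}\P(D)$, the first $m_0$ increments are all at least $c$ and the next $m$ satisfy the conditions defining $D$. In that case $X_{m_0+k}>x\xi(k/x)\ge0$ for $1\le k\le m$. So $T_1>\ell(t)$ and, for large $t$,
\[
\sum_{k\le\ell(t)}X_k^p\ge x^p\sum_{k\le m}\xi(k/x)^p=(1+o(1))\,x^{1+p}\ge t .
\]
It remains to choose $\epsilon$ so small that $(1+\epsilon)(\kappa_L+\epsilon+\epsilon|\log q|/c)<\kappa'$.\qed

\section{Proofs of the technical lemmas}\label{sec:tech}

\subsection{Proof of Lemma~\ref{calib}}

Suppose that $\xi(s)<0$ for some $s<\T(\xi)$. By right continuity there is a first time at which $\xi\le\xi(s)$. This time lies in $(0,s]$ and $\Psi(\xi)$ vanishes there, a contradiction. Hence $\xi=\Psi(\xi)>0$ on $(0,\T(\xi))$.

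Let $a(s)\triangleq\int_0^s\xi^p$. Given $b\in(0,1)$, choose $r<\T(\xi)$ with $a(r)=b$, and set $\eta\triangleq\vartheta\circ a$ on $[0,r]$. This function is continuous and nonincreasing, with $0\le\eta\le\theta_+$ and $\dot\eta=\vartheta'(a)\xi^p$ almost everywhere. All contributions to $I_0$ are nonnegative, and $\Lambda^*(v)\ge\eta v+h(\eta)$. Therefore
\[
I_0(\xi)\ge\int_0^r\big(\eta\dot\xi^{(a)}+h(\eta)\big)\,ds+\theta_+\xi^{(u)}(r)\ge\int_{(0,r]}\eta\,d\xi+\int_0^rh(\eta)\,ds .
\]
Integration by parts gives $\int_{(0,r]}\eta\,d\xi=\eta(r)\xi(r)-\int_0^r\xi\,d\eta\ge-\int_0^r\xi\dot\eta\,ds$. So, by \eqref{key},
\[
I_0(\xi)\ge\int_0^r\big(-\vartheta'(a)\,\xi+h(\vartheta(a))\,\xi^{-p}\big)\,\xi^p\,ds\ge\kappa b .
\]
Let $b\uparrow1$.\qed

\subsection{Proof of Lemma~\ref{path}}

Let $L$ be so large that $U$ falls in each of $[-L,0)$ and $(0,L]$ with positive probability. Then $g\triangleq-\Lambda_L$ is smooth and strictly concave, tends to $-\infty$ at $\pm\infty$, and is at least $h$ on $[0,\beta]$. So $g$ is positive exactly on a bounded interval $(\beta_-,\beta_+)$, whose endpoints are simple zeros. Put $J_L\triangleq\int_\R(g^+)^{1/p}\,d\theta$. As $L\uparrow\infty$ we have $\Lambda_L\uparrow\Lambda$, and hence $g^+\downarrow h\one_{[0,\beta]}$. By dominated convergence $J_L\to J$. Fix $L$ with $(1+p)(J_L/p)^{1-\alpha}<\kappa'$.

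Let $z\triangleq(p/J_L)^\alpha$ and
\[
s(\theta)\triangleq\frac zp\int_\theta^{\beta_+}g(w)^{1/p-1}\,dw,\qquad\theta\in[\beta_-,\beta_+].
\]
The integral converges because the zeros of $g$ are simple. Let $\sigma\triangleq s(\beta_-)$, and let $\eta:[0,\sigma]\to[\beta_-,\beta_+]$ be the inverse of $s$. On $(0,\sigma)$ the derivative of $zg(\eta)^{1/p}$ is $-g'(\eta)=\Lambda_L'(\eta)$. Hence $\xi=zg(\eta)^{1/p}$, which is positive on $(0,\sigma)$ and zero at both ends. Substituting $\theta=\eta(s)$, we find
\[
\int_0^\sigma\xi^p\,ds=\frac{z^{1+p}J_L}{p}=1,\qquad
\int_0^\sigma g(\eta)\,ds=\frac{zJ_L}{p},\qquad
\int_0^\sigma\eta\dot\xi\,ds=-\int_0^\sigma\xi\,d\eta=zJ_L .
\]
Thus $\kappa_L=(1+p)zJ_L/p=(1+p)(J_L/p)^{1-\alpha}<\kappa'$.\qed

\appendix
\section{Standard inequalities}\label{app}

For the first two results see, for example, \cite{Durrett}. Throughout, $y>0$.

\begin{result}[Ville]
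A nonnegative martingale with $M_0=1$ satisfies $\P(\sup_mM_m\ge y)\le1/y$.
\end{result}

\begin{result}[Kolmogorov]
If $Z_1,\dots,Z_m$ are independent with finite variances, then
\[
\P\Big(\max_{k\le m}\Big|\sum_{i\le k}(Z_i-\E Z_i)\Big|\ge y\Big)\le y^{-2}\sum_{i\le m}\operatorname{Var}Z_i .
\]
\end{result}

\begin{result}[Hoeffding \cite{Hoeffding}]
If $Z_1,\dots,Z_k$ are independent with values in $[0,c]$, then
\[
\P\Big(\Big|\sum_{i\le k}(Z_i-\E Z_i)\Big|\ge y\Big)\le2\exp\big(-2y^2/(kc^2)\big).
\]
\end{result}

\end{document}
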